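\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\def\Br{{\rm Br}}
\def\Pic{{\rm Pic}}
\def\Spec{{\rm Spec\,}}
\def\Hom{{\rm Hom}}
\def\GL{{\rm GL}}
\def\inv{{\rm inv}}
\def\fil{{\rm fil}}
\def\dlog{{\rm dlog}\,}
\def\ov{\overline}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\N{{\mathbb N}}
\def\P{{\mathbb P}}
\def\Gm{{\mathbb G}_m}
\def\O{{\mathcal O}}
\def\cA{{\mathcal A}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}

\title{The Brauer--Manin obstruction and points of bounded degree on $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a uniform version of Ieronymou's theorem on zero-cycles on $K3$ surfaces over number fields. The hypothesis on rational points is needed only over extensions of bounded degree, and the zero-cycles obtained are supported on points of bounded degree. The result holds in every family of smooth projective varieties with torsion-free geometric Picard group.
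\end{abstract}

\section{Introduction}

Consider a number field $k$ and a smooth, projective, geometrically connected $k$-variety $X$. Call an integer $d$ \emph{unobstructed} for $X$ if there are zero-cycles $z_v$ of degree $d$ on $X_{k_v}$, one for each place $v$, such that $\{z_v\}$ is orthogonal to $\Br(X)$. The degree of a zero-cycle on $X$ is unobstructed. We are concerned with the relation between two conjectures (see \cite{CT95} and \cite[Ch.~14, 15]{CTSk}).

\medskip
CONJECTURE (Colliot-Th\'el\`ene, Sansuc, Kato, Saito)

Every unobstructed integer is the degree of a zero-cycle on $X$.

\medskip
CONJECTURE (Skorobogatov)

If $X$ is a $K3$ surface and $X({\bf A}_k)^{\Br}\neq\emptyset$, then $X(k)\neq\emptyset$. In other words, the Brauer--Manin obstruction to the Hasse principle on $X$ is the only one.

\medskip
Liang \cite{Lia} showed how to pass from rational points over all finite extensions to zero-cycles, for a class of varieties containing the rationally connected ones. Ieronymou \cite{Ier} combined this method with \cite{SZ} and \cite{OS}. He proved that the first conjecture holds for a $K3$ surface $X$ if the second holds for $X_F$ for every finite extension $F/k$. Further classes of varieties are treated in \cite{BaN} and \cite{Ier2}, symmetric products are studied in \cite{LLZ}, and \cite[Prop.~1.4]{Bal} strengthens the companion statement on weak approximation.

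In the method of Liang and Ieronymou, the degree of the field over which the hypothesis is used depends on the given local zero-cycles. The same goes for the degrees of the resulting points. We show that both can be bounded independently of the surface.

\begin{theo}\label{K3}
For all $g\geq2$ and $D\geq1$ there is an integer $N=N(g,D)$ with the following property. Let $k$ be a number field whose local degrees at the places above $2$ and $3$ are at most $D$, for instance any field with $[k:\Q]\leq D$. Let $X$ be a $K3$ surface over $k$ with an ample line bundle of self-intersection $2g-2$. Suppose that the Brauer--Manin obstruction to the Hasse principle on $X_F$ is the only one whenever $[F:k]\leq N$.

If $d$ is unobstructed, then $X$ has a zero-cycle of degree $d$ whose support has total degree at most $N$. If moreover $d\geq N$, then the closed points of degree exactly $d$ are Zariski dense in $X$.
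\end{theo}

This is a special case of the next result, whose first part is unconditional. Families are smooth and projective, over a base of finite type over $\Q$ (see \S2).

\begin{theo}\label{fam}
Let $f$ be a family whose geometric fibres have torsion-free Picard group. Let $\delta\geq1$ be such that every member of $f$ has a zero-cycle of degree $\delta$, and let $D\geq1$. There is an integer $N$ such that the following holds for every number field $k$ whose local degrees at the places dividing $\delta$ are at most $D$, and every member $X$ of $f$ over $k$.
\begin{enumerate}
\item[(i)] An integer $n\geq N$ is unobstructed for $X$ if and only if $X({\bf A}_F)^{\Br(X_F)}\neq\emptyset$ for some field extension $F/k$ of degree $n$.
\item[(ii)] If the Brauer--Manin obstruction to the Hasse principle on $X_F$ is the only one whenever $[F:k]\leq N$, then both conclusions of Theorem \ref{K3} hold for $X$.
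\end{enumerate}
\end{theo}

Most of the work goes into a local statement.

\begin{theo}\label{loc}
Let $f$ be any family, $\ell$ a prime and $D\geq1$. There is an integer $\nu$ with the following property. Let $p$ be a prime and $K/\Q_p$ a finite extension, with $[K:\Q_p]\leq D$ if $p=\ell$. Let $X$ be a member of $f$ over $K$. If an element of $\Br(X)$ of $\ell$-power order vanishes at all closed points of degree at most $\nu$, then it vanishes at all closed points.
\end{theo}

{\it Remarks}
\begin{enumerate}
\item Every smooth, projective, geometrically connected $X/k$ is a member of a family. So Theorem \ref{fam} also extends Ieronymou's theorem to all such $X$ with $\Pic(\ov X)$ torsion-free. We do not assume that $\Br(X)/\Br_0(X)$ is finite. For $K3$ surfaces we do not use the conjectural uniform bound on its order \cite{VA}.

\item By Theorem \ref{K3}, Skorobogatov's conjecture implies that a smooth quartic surface over $\Q$ with a point of odd degree has one of odd degree less than an absolute constant. Theorem \ref{fam} also applies to all Fano varieties of a given dimension \cite{KMM}, for which the hypothesis of (ii) is conjectured by Colliot-Th\'el\`ene. Over arbitrary fields there is no bound of this kind, even for quartic threefolds \cite{Voi}.

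\item We do not prove either of the two conjectures, and our bounds are not explicit. One would also like $N$ to be independent of $D$, and we have not been able to show this. The integer $D$ is used only in the case $p=\ell$ of Theorem \ref{loc}.
\end{enumerate}

Here is the idea of the proof. A global zero-cycle of degree $\delta$ takes care of the Brauer classes of order prime to $\delta$ (compare \cite{CV}). By Theorem \ref{loc}, the other classes are detected at each finite place by a curve of bounded genus. Lichtenbaum duality and Riemann--Roch on this curve give effective local cycles, and these prescribe the completions of $F$.

For Theorem \ref{loc} we make the family log smooth, as is done for other uniformity questions in \cite{Den} and \cite{LSS}. When $p\neq\ell$ we then use residues, in the manner of \cite{CTSa}. When $p=\ell$ there are two difficulties: the orders of the classes are not bounded, and regular models are not known to exist in general. We deal with them by means of Kato's Swan conductor and a descent along a Galois alteration. Notation is fixed in \S2, the auxiliary results are in \S3, and the three theorems are proved in \S4.

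\section{Notation and conventions}

We write $\Br(X)=H^2_{\text{\'et}}(X,\Gm)$. For a variety $X$ over a field $k$, we write $\Br_0(X)$ for the image of $\Br(k)$, $\ov X$ for the base change to an algebraic closure, and $\Gamma_k$ for the absolute Galois group. The $n$-torsion and the $\ell$-primary torsion of an abelian group $M$ are $M[n]$ and $M\{\ell\}$. The \emph{total degree} of a finite set of closed points is the sum of their degrees. We abbreviate ``strict normal crossings'' to snc.

A \emph{family} is a smooth morphism $f:\cX\to S$ with geometrically connected fibres of positive dimension, where $S$ is of finite type over $\Q$ and $\cX$ is closed in a projective space over $S$. Its \emph{members} over a field $K$ are the fibres $\cX_s$ with $s\in S(K)$. The complex members have finitely many topological types. Hence there is an integer $\beta=\beta(f)$ such that
\[
\textstyle\sum_i\dim H^i(\ov X,\F_\ell)\leq\beta
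\]
for all members $X$ and all primes $\ell$.

A \emph{$p$-adic field} is a finite extension $K$ of $\Q_p$. Its ring of integers is $\O_K$, $\pi$ is a uniformiser, and $L$ denotes a finite extension of $K$. For $X$ of finite type over $K$ and $\alpha\in\Br(X)$, we put $\langle\alpha,P\rangle=\inv_{K(P)}\alpha(P)$ for a closed point $P$, and extend by linearity. We say that $\alpha$ is \emph{null} if it vanishes at all closed points. Pull-backs of null classes are null.

The following facts are used freely. Evaluation on $X(L)$ is locally constant. If $X$ is smooth, the $L$-points of a dense open subset are dense in $X(L)$. We have $\Br(\O_L)=0$. On a regular scheme, a Brauer class of the function field which is unramified in codimension one extends to the whole scheme (purity, \cite{Ces}).

For $T$ affine of finite type over $K$, a subset of $T(\ov K)$ is \emph{bounded} if every regular function is bounded on it. Given a finite affine open cover of $T$, a bounded set is a union of bounded subsets of the members of the cover. The same is true of the set of all $\ov K$-points of a projective scheme \cite[\S6.1]{Ser}.

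Let $\cY$ be flat and of finite type over $\O_K$, with smooth generic fibre. A \emph{neighbourhood} of its special fibre is an \'etale morphism of finite type $\cY'\to\cY$ which is an isomorphism over the special fibre. We put
\[
\cA(\cY)=\varinjlim_{\cY'}\ \{\alpha\in\Br(\cY'_K)\{p\}\ :\ p\alpha\text{ is null}\}.
\]
This group is contravariant in $\cY$. Its elements can be evaluated at points of $\cY(\O_L)$, because such a point lifts uniquely to each $\cY'$.

\section{Preparatory results}

The first lemma is a standard application of Bertini's theorem.

\begin{lem}\label{curve}
Given a family $f$ and $M\geq1$, there is an integer $\gamma$ with the following property. Let $X$ be a member of $f$ and $\Sigma\subset X$ a set of closed points of total degree at most $M$. Then the smooth, projective, geometrically connected curves $C$ of genus at most $\gamma$ with $\Sigma\subset C\subset X$ have Zariski dense union.
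\end{lem}
\begin{proof}
The ideal of $\Sigma$ is generated by forms of degree at most $M$. So the forms of degree $M+1$ vanishing on $\Sigma$ generate the cotangent spaces at $\Sigma$ and define an immersion of $X\setminus\Sigma$. Cut $X$ by $\dim X-1$ general forms of this kind. The genus of the resulting curve depends only on $M$ and the Hilbert polynomial of $X$.
\end{proof}

The next lemma is modelled on \cite[Prop.~3.1.1]{Lia} and its adaptation in \cite{Ier} (see also \cite[Lemma 2.4]{Bal}). Group theory takes the place of the finiteness results for Brauer groups.

\begin{lem}\label{Sn}
Let $f$ be as in Theorem \ref{fam}. There is an integer $n_0$ with the following property. Let $X$ be a member of $f$ over a number field $k$, and let $F/k$ be an extension of degree $n\geq n_0$ whose Galois closure has group $S_n$. Then $\Br(X)/\Br_0(X)\to\Br(X_F)/\Br_0(X_F)$ is an isomorphism.
\end{lem}
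\begin{proof}
Choose odd primes $q_2>q_1>\beta$ and put $n_0=(\beta+1)q_2$. Given a prime $\ell$, let $q$ be one of $q_1,q_2$ different from $\ell$. As $q>\beta$, a $q$-subgroup of $\GL_\beta(\F_\ell)$ is diagonalisable over $\ov\F_\ell$, so it is abelian of rank at most $\beta$. Since $A_n$ contains $(\Z/q)^{\beta+1}$, it is not a subquotient of any $\GL_\beta(\F_\ell)$.

The group $P=\Pic(\ov X)$ is free of rank at most $\beta$. Let $\Gamma'\subset\Gamma_k$ be the kernel of the action on $P\oplus\Br(\ov X)$, and let $\Gamma''$ be the closure of its commutator subgroup. The image of $\Gamma_k$ in $\GL(P)$ is finite, so it embeds in $\GL(P/3)$. Its image in the automorphism group of $\Br(\ov X)\{\ell\}$ is an extension of a subgroup of $\GL(\Br(\ov X)[\ell])$ by a pro-$\ell$ group. Hence $A_n$ is not a composition factor of a finite quotient of $\Gamma_k/\Gamma'$. The image of $\Gamma'$ in $S_n$ therefore contains $A_n$, and so does the image of $\Gamma''$. It follows that $\Gamma_F$ surjects onto $\Gamma_k/\Gamma''$.

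Now compare the exact sequence
\[
0\to H^1(k,P)\to\Br(X)/\Br_0(X)\to\Br(\ov X)^{\Gamma_k}\to H^2(k,P)
\]
with the one over $F$. Restriction is bijective on the first and third terms, because $P$ is torsion-free and $\Gamma_F$ surjects onto $\Gamma_k/\Gamma'$. It is injective on $H^2(k,P)=H^1(k,P\otimes\Q/\Z)$, because every cocycle with values in $P\otimes\Q/\Z$ factors through $\Gamma_k/\Gamma''$. The five lemma finishes the proof.
\end{proof}

We quote three results, due respectively to Lichtenbaum, to Saito and Sato, and to Bright and Newton.

\begin{prop}\label{known}
Let $K$ be a $p$-adic field and $k$ a number field.
\begin{enumerate}
\item[(a)] For a smooth, projective, geometrically connected curve $C/K$, evaluation identifies $\Hom(\Br(C),\Q/\Z)$ with the profinite completion of $\Pic(C)$. The subgroup $\Pic^0(C)$ is already profinite.
\item[(b)] Let $\cY$ be regular, flat and of finite type over $\O_K$. A null element of $\Br(\cY_K)$ is unramified along every component of the special fibre.
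\item[(c)] Let $X/k$ be smooth, projective and geometrically connected, with $\Pic(\ov X)$ torsion-free. There is a finite set of places outside which every $\alpha\in\Br(X)$ is constant on $X(L)$ for every finite extension $L/k_v$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (a) is in \cite{Lic}. For (b), apply \cite[Thm.~3.2.1]{SS} to a normal projective compactification of an affine open subset of $\cY$, with a suitable horizontal divisor removed. For (c), the conditions on a place in \cite[Thm.~D]{BrN} are preserved by unramified extensions, so that theorem gives the assertion for unramified $L/k_v$. The general case follows from \cite[Thm.~A and Rem.~1.1(5)]{BrN}.
\end{proof}

We now prepare for Theorem \ref{loc}. Fix a prime $\ell$. By a \emph{chart} we mean a morphism $W\to B$ of regular affine schemes of finite type over $\Z[1/\ell]$ which is log smooth for snc divisors on $W$ and $B$, the components of these divisors being given by equations $x_1,\dots,x_r$ and $t_1,\dots,t_m$ respectively. Then $t_j=u_jx^{A_j}$ on $W$, where the $u_j$ are units and the $A_j\in\N^r$ are the rows of a matrix $A$. Put
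\[
\tilde W=W\times\Gm^r,\qquad
\tilde B=\{(b,c,\tau)\in B\times{\mathbb A}^r\times\Gm^m:\ t_j(b)=\tau_jc^{A_j}\text{ for all }j\}.
\]
Let $y_i$ be the coordinates on $\Gm^r$. Define a $B$-morphism $\psi:\tilde W\to\tilde B$ by $c_i=x_i/y_i$ and $\tau_j=u_jy^{A_j}$.

\begin{lem}\label{smooth}
The morphism $\psi$ is smooth.
\end{lem}
\begin{proof}
Give $\tilde W$ and $\tilde B$ the log structures defined by the $x_i$ and the $c_i$. Then $\psi$ is strict, and $\tilde W$ is log smooth over $B$. The log differentials of $\tilde B/B$ are generated by the $\dlog c_i$. Their images $\dlog x_i-\dlog y_i$ form a basis of a direct summand of the log differentials of $\tilde W/B$. So $\psi$ is log smooth by \cite[Prop.~3.12]{Klog}, and smooth by \cite[Prop.~3.8]{Klog}.
\end{proof}

\begin{prop}\label{tame}
For every chart there is an integer $\nu$ with the following property. Let $K$ be a $p$-adic field with $p\neq\ell$, let $s\in B(\O_K)$, and let $W_s/K$ be the fibre above the generic point of $s$. Let $\alpha\in\Br(W_s)\{\ell\}$ be such that $\ell\alpha$ is null. Suppose that $\alpha(P)\neq0$ for some $P\in W(\O_L)$ above $s$ with all $x_i(P)\neq0$. Then $\alpha$ is non-zero at a closed point of degree at most $\nu$.
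\end{prop}
\begin{proof}
We first bound the ramification index $e$ of $L/K$. Put $\xi=(v_L(x_i(P)))_i$ and $\theta=(v_K(t_j(s)))_j$, the valuations being normalised. Then $(\xi,e)$ lies in the cone
\[
\{(\xi',e')\in{\mathbb R}_{\geq0}^{r+1}:\ A\xi'=e'\theta\}.
\]
Let $\mu\geq1$ bound the absolute values of the minors of $A$. By Cramer's rule, each extremal ray of this cone has an integral generator with last coordinate at most $\mu$. Write $(\xi,e)$ as a non-negative real combination of at most $r+1$ such generators, and separate the integral and fractional parts of the coefficients. This gives
\[
(\xi,e)=(\xi^{(1)},e_1)+\dots+(\xi^{(h)},e_h),\qquad e_i\leq e_0:=(r+1)\mu,
\]
where the summands are integral points of the cone. We may assume that all $e_i\geq1$, by adding any summand with $e_i=0$ to another one.

For any $\eta\in\Z^r$, consider the scheme
\[
\Lambda=\Spec\O_K[z_1,\dots,z_h,\varepsilon^{\pm1}]/(\varepsilon z_1^{e_1}\cdots z_h^{e_h}-\pi)
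\]
and the morphism $\Lambda\to\tilde B$ given by
\[
b=s,\qquad c_a=\varepsilon^{\eta_a}\prod_iz_i^{\xi^{(i)}_a},\qquad
\tau_j=t_j(s)\pi^{-\theta_j}\varepsilon^{(\theta-A\eta)_j}.
\]
The scheme $\Lambda$ is regular, so $Z=\Lambda\times_{\tilde B}\tilde W$ is regular by Lemma \ref{smooth}. Its special fibre is the union of the smooth divisors $z_i=0$, with multiplicities $e_i$. Its generic fibre maps to the open subset of $W_s$ where all the $x_a$ are non-zero. The point $P$ lifts to $Z(\O_L)$: take every $z_i$ equal to a uniformiser $\varpi$ of $L$, and put $\varepsilon=\pi/\varpi^e$ and $y_a=x_a(P)/c_a$.

As $\alpha(P)\neq0$, the pull-back of $\alpha$ does not extend to $Z$. By purity it has a non-zero residue $\chi\in H^1(V,\Q_\ell/\Z_\ell)$ for some $i$, where $V$ is the locus on which $z_i$ vanishes and the other $z_j$ do not. Let $\zeta$ be a closed point of $V$. Complete $z_i$ to a regular system of parameters of $Z$ at $\zeta$ and set the other parameters equal to zero. This gives $Q\in Z(\O_{L'})$, where $L'/K$ has ramification index $e_i$ and residue field $\kappa(\zeta)$. By functoriality of residues,
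\begin{equation}\label{frob}
\inv\,\alpha(Q)=\pm\chi({\rm Frob}_\zeta).
\end{equation}
By Chebotarev's theorem this is non-zero for some $\zeta$. Replacing $P$ by the image of $Q$, we may assume that $e\leq e_0$.

Now repeat the construction with $h=1$ and $\eta=\lfloor\xi/e\rfloor$. Let $\F_q$ be the residue field of $K$. Then $V$ is the pull-back of $\psi$ along a morphism ${\mathbb G}_{m,\F_q}\to\tilde B$ of the form
\[
\varepsilon\mapsto\big(b,\,c,\,(\tau_j\varepsilon^{\omega_j})_j\big),
\]
where $b$ and $\tau$ are constant, $c\in\{0,1\}^r$, and $\omega=A(\xi/e-\eta)$ is bounded in terms of $A$. So $V$ is a fibre of one of finitely many morphisms of finite type which depend only on the chart. By constructibility, $\sum_i\dim H^i_c(\ov V,\F_\ell)$ is at most a constant $\beta'$ depending only on the chart.

Since $\ell\alpha$ is null, (\ref{frob}) and Chebotarev's theorem give $\ell\chi=0$. So $\chi$ defines a $\Z/\ell$-torsor $V'\to V$. The direct image of $\F_\ell$ is an iterated extension of $\ell$ copies of $\F_\ell$, so the Betti numbers with compact support of $\ov{V'}$ have sum at most $\ell\beta'$. By the trace formula, the sequence
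\[
j\mapsto \ell\,\#V(\F_{q^j})-\#V'(\F_{q^j})\qquad(j\geq1)
\]
is a linear combination of at most $(\ell+1)\beta'$ geometric progressions. It is not identically zero, so it has a non-zero term with $j\leq(\ell+1)\beta'$. Hence $\chi({\rm Frob}_\zeta)\neq0$ for some $\zeta$ of degree at most $(\ell+1)\beta'$. By (\ref{frob}) we can take $\nu=e_0(\ell+1)\beta'$.
\end{proof}

For the rest of this section $K$ is a fixed $p$-adic field, and we study classes of $p$-power order. The bounds on poles in the next proof are a coarse form of the integrality results of \cite[\S7]{Ksw}. We derive them directly from the reciprocity law.

\begin{lem}\label{ram}
Let $\cW$ be regular, flat and of finite type over $\O_K$, with snc reduced special fibre. Let $E$ be a component of the special fibre which is proper and of dimension $r\geq1$. Then the classes unramified along $E$ have finite index in $\cA(\cW)$.
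\end{lem}
\begin{proof}
We use Kato's groups $H^i(F)=H^i(F,\Q_p/\Z_p(i-1))$ of a field $F$, so that $H^2(F)=\Br(F)\{p\}$. In characteristic $p$ there is a homomorphism $\Omega^i_F\to H^{i+1}(F)$, $\omega\mapsto[\omega]$, which kills exact forms. Here $[w]$ is the Artin--Schreier character of $w\in F$, and $[w\,\dlog u_1\wedge\dots\wedge\dlog u_i]=\{[w],u_1,\dots,u_i\}$.

Let $K_E$ be the henselisation of the function field along $E$, let $x$ be a uniformiser, and let $\iota:H^i(\kappa(E))\to H^i(K_E)$ be the canonical lifting. We need the following facts. For the first two see \cite[\S2, \S5, Prop.~6.1]{Ksw} or \cite[\S2]{BrN}. For the third see \cite[\S1, Prop.~1.7]{KH}.
\begin{enumerate}
\item[(K1)] The group $H^2(K_E)$ has an increasing filtration $\fil_j$, $j\geq0$. It is defined by the vanishing of $\{\alpha,1+x^{j+1}T\}$ on the generic fibre of the $x$-adic henselisation of $\O_{K_E}[T]$. An element of $\fil_0$ is uniquely of the form $\iota(\alpha_0)+\{\iota(\chi),x\}$, and it is unramified if and only if $\chi=0$.
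\item[(K2)] For $j\geq1$ there is an injective homomorphism $\alpha\mapsto(a,b)$ from $\fil_j/\fil_{j-1}$ to $\Omega^2_{\kappa(E)}\oplus\Omega^1_{\kappa(E)}$ such that
\[
\{\alpha,1+x^jc\}=\iota[\bar ca]+\{\iota[\bar cb],x\}\qquad(c\in\O_{K_E}).
\]
A change of $x$ changes $(a,b)$ by a $\kappa(E)$-linear automorphism.
\item[(K3)] There are residue maps $\partial_E:H^{r+2}(K_E)\to H^{r+1}(\kappa(E))$, with $\partial_E\{\iota(\chi),x\}=\pm\chi$, and likewise $\partial_Y:H^{r+1}(\kappa(E))\to H^r(\kappa(Y))$ for each prime divisor $Y\subset E$. Together with the usual residues at points of characteristic zero, such maps form a complex on the two-dimensional local scheme at $Y$.
\end{enumerate}
If $\omega\in\Omega^r_{\kappa(E)}$ has at most a simple pole along $Y$, then $\partial_Y[\omega]=\pm[{\rm Res}_Y\,\omega]$. Taking further residues down to a finite field shows that $\Omega^{r-1}_{\kappa(Y)}\to H^r(\kappa(Y))$ is not the zero map. Therefore
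\begin{equation}\label{reg}
\text{if $\partial_Y[c\,\omega]=0$ for all $c\in\O_{E,Y}$, then $\omega$ is regular at $Y$.}
\end{equation}

\emph{Reciprocity.} Fix $m$ with $m>2v_{E'}(p)$ for all components $E'$ of the special fibre. Let $\alpha\in\cA(\cW)$. By Proposition \ref{known}(b), $p\alpha$ is unramified along $E'$. The Brauer group of a field of characteristic $p$ is $p$-divisible, so over $K_{E'}$ the class $\alpha$ is the sum of an unramified class and a class killed by $p$. By Hensel's lemma, an element congruent to $1$ modulo the $m$-th power of a uniformiser is a $p$-th power. Hence $\alpha\in\fil_{m-1}H^2(K_{E'})$ for every $E'$.

Let $\Delta\subset E$ be the intersection of $E$ with the union of the other components. Let $Y\subset E$ be a prime divisor, and let $R$ be the local ring of $\cW$ at $Y$. Choose parameters $x,y$ of $R$ such that $x$ defines $E$ and, if $Y\subset\Delta$, such that $y$ defines the other component $E'$ through $Y$. Put $m_Y=m$ if $Y\subset\Delta$, and $m_Y=0$ otherwise. We claim that
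\begin{equation}\label{rec}
\partial_Y\partial_E\{\alpha,u,u_1,\dots,u_{r-1}\}=0
\end{equation}
whenever $u\in R^*\cap(1+y^{m_Y}R)$ and $u_i\in R^*\cup\{x\}$. Indeed, work on a neighbourhood where $\alpha$ is defined. The symbol is unramified at the height one primes of residue characteristic zero. If $Y\subset\Delta$, it vanishes over $K_{E'}$ because $\alpha\in\fil_{m-1}$. So (K3) gives the claim.

It is enough to show that $\cA(\cW)\cap\fil_j$ has finite image in $\fil_j/\fil_{j-1}$ for $1\leq j<m$, and that $\cA(\cW)\cap\fil_0$ gives only finitely many characters $\chi$.

\emph{The case $j\geq1$.} Take $u=1+x^jy^{m_Y}c$ in (\ref{rec}), with $c\in R$ arbitrary. If all the $u_i$ are units, then (K2) and (\ref{reg}) show that
\[
y^{m_Y}b\wedge\dlog u_1\wedge\dots\wedge\dlog u_{r-1}
\]
is regular at $Y$. So $y^{m_Y}b$ is regular at $Y$. Taking $u_1=x$ and using $\{x,x\}=\{x,-1\}$, we find in the same way that $y^{m_Y}a$ is regular at $Y$ (if $r=1$, then $a=0$). A fixed uniformiser of the function field defines $E$ at all but finitely many $Y$. So the forms $a,b$ attached to a fixed uniformiser have poles bounded by a divisor independent of $\alpha$. As $E$ is smooth and proper over a finite field, there are finitely many such forms.

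\emph{The case $j=0$.} Since $p\alpha$ is unramified, we have $p\chi=0$. So $\chi=[w]$, where $w\in\kappa(E)$ is defined modulo the image of $\wp(h)=h^p-h$. Fix $Y$ and choose $w$ with a pole of the least possible order $i$ along $Y$. We show that $i\leq m_Y$. Suppose not, and write $w=w_0y^{-i}$. By (\ref{rec}), for units $u_1,\dots,u_{r-1}$ the form
\[
\omega=w\,\dlog u\wedge\dlog u_1\wedge\dots\wedge\dlog u_{r-1}
\]
satisfies $\partial_Y[\omega]=0$.

If $p\nmid i$, take $u=1+y^ic$ and let $u_1,\dots,u_{r-1}$ lift a $p$-basis of $\kappa(Y)$. Then $\omega$ has at most a simple pole, with residue $\pm iw_0c\,\dlog u_1\wedge\dots\wedge\dlog u_{r-1}$.

If $p\mid i$, then $w_0$ is not a $p$-th power in $\kappa(Y)$, by minimality of $i$. In particular $r\geq2$. Take $u=1+y^{i-1}c$ and $u_1=1+y$, and let $u_2,\dots,u_{r-1}$ complete $w_0$ to a $p$-basis. Again $\omega$ has at most a simple pole. Its residue is $\pm w_0\,dc\wedge\dlog u_2\wedge\cdots$, which equals $\mp c\,dw_0\wedge\dlog u_2\wedge\cdots$ modulo exact forms.

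In both cases, as $c$ varies, the residue runs through all of $\Omega^{r-1}_{\kappa(Y)}$ modulo exact forms. This is a contradiction, so $i\leq m_Y$.

Finally we count the characters with this property. Put $M=m\Delta$ and fix a representative $w$ of $\chi$. Choose $h_Y\in\kappa(E)$, almost all zero, such that $w-\wp(h_Y)\in\O_E(pM)_Y$. View $(h_Y)$ as a $1$-cochain in the Cousin resolution of $\O_E(M)$. Its image under $\wp:\O_E(M)\to\O_E(pM)$ is the coboundary of $w$. At a point $\zeta$ of codimension two, choose parameters $t_1,t_2$ such that $M$ is given by $t_1^{m_1}t_2^{m_2}$. Over a coefficient field of the completed local ring, $H^2_\zeta(\O_E(M))$ has the basis $t_1^{-i_1}t_2^{-i_2}$ with $i_1>m_1$ and $i_2>m_2$. Looking at a term with $i_1+i_2$ maximal, we see that
\[
\wp:H^2_\zeta(\O_E(M))\to H^2_\zeta(\O_E(pM))
\]
is injective. So $(h_Y)$ is a cocycle. The group $H^1(E,\O_E(M))$ is finite. After changing $w$ by some $\wp(h)$, we may therefore assume that $(h_Y)$ belongs to a fixed finite set of cocycles. Each of these determines $w$ up to the finite group $H^0(E,\O_E(pM))$.
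\end{proof}

The next lemma removes the need for a regular model.

\begin{lem}\label{fin}
Let $\cV\subset{\mathbb A}^n_{\O_K}$ be a flat closed subscheme with smooth generic fibre, and let $z=(z_1,\dots,z_n)$ be the coordinates. Let $\Pi$ be the set of points $Q\in\cV(\O_L)$, for all finite $L/K$, with $z(Q)\equiv0\bmod\pi^2$. Then the functions $Q\mapsto\inv\,\alpha(Q)$ on $\Pi$, for $\alpha\in\cA(\cV)$, form a finite group.
\end{lem}
\begin{proof}
This group of functions is killed by $p$. We may assume that $\cV$ is integral and that its generic fibre has positive dimension. Blow up the ideals $(\pi,z)$ and $(\pi^2,z)$, and apply de Jong's theorem on Galois alterations \cite[Thm.~5.13]{dJ}. We obtain a proper morphism $\cW\to\cV$ and a finite group $G$ acting on $\cW$ over $\cV$, such that:
\begin{itemize}
\item $\cW$ is regular and integral, with snc reduced special fibre;
\item $\cW\to\cV$ is a $G$-torsor over a dense open subset $V^0\subset\cV_K$;
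\item both ideals become invertible on $\cW$.
\end{itemize}

For $i=1,2$ let $\cU_i\subset\cW$ be the $G$-stable open subset on which $\pi^i$ generates $(\pi^i,z)$. Then $\cU_2\subset\cU_1$. A component of the special fibre which meets $\cU_1$ maps to the point $z=0$, so it is proper. A component which meets $\cU_2$ is contracted to $(1:0:\dots:0)$ by $(\pi:z):\cW\to\P^n$, so it lies in $\cU_1$. Put $q=p^2|G|$, and let $Z$ be the schematic closure of $\cU_2\otimes\O_K/q$ in $\cW$. Then $Z$ is $G$-stable, proper over $\O_K/q$, and contained in $\cU_1$.

Let $\cU$ be the base change of $\cU_1$ to the $\pi$-adic henselisation of $\cV$, and let $Y$ be its special fibre. The scheme $\cU$ is regular and contains $Z$. Write $H^*_G$ for equivariant \'etale cohomology. Every $\alpha\in\cA(\cV)$ gives a class in $H^2_G(\cU_K,\Gm)$. By Lemma \ref{ram} and purity, for $\alpha$ in a subgroup of finite index the underlying class extends to $\Br(\cU)$. For such $\alpha$, the obstruction to an equivariant extension lies in the kernel of
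\[
H^3_{G,Y}(\cU,\Gm)\to H^3_Y(\cU,\Gm).
\]
By regularity, $H^0_Y(\cU,\Gm)=H^2_Y(\cU,\Gm)=0$, and $H^1_Y(\cU,\Gm)$ is the free abelian group on the components of $Y$. So the kernel is a subquotient of the finite group $H^2(G,H^1_Y(\cU,\Gm))$. Thus there is a subgroup $\cA'\subset\cA(\cV)$ of finite index whose elements $\alpha$ extend to classes $\tilde\alpha\in H^2_G(\cU,\Gm)$.

We claim that if $\tilde\alpha$ restricts to zero in $H^2_G(Z,\Gm)$, then $\alpha$ vanishes on $\Pi$. By continuity it is enough to consider points $Q\in\Pi\cap V^0(L)$. The fibre above $Q$ is the spectrum of a $G$-Galois algebra $\tilde L/L$. Let $R$ be its ring of integers. By properness we get an equivariant morphism $\Spec R\to\cW$, and it factors through $\cU_2$. Hence it lifts to $\cU$, and $\Spec R/q$ maps to $Z$. The Picard and Brauer groups of $R$ and of $R/q$ vanish. So $\tilde\alpha$ pulls back to an element of the kernel of
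\[
H^2(G,R^*)\to H^2(G,(R/q)^*),
\]
and the image of this element in $H^2(G,\tilde L^*)\subset\Br(L)$ is $\alpha(Q)$. The kernel is the image of $H^2(G,1+qR)$. This image is zero, since the inclusion $1+qR\subset R^*$ is the $|G|$-th power of the equivariant homomorphism $u\mapsto\exp(|G|^{-1}\log u)$. The claim follows.

The functions given by $\cA'$ therefore form a subquotient of $H^2_G(Z,\Gm)$. Call an abelian group \emph{small} if all its subquotients killed by $p$ are finite. Small groups are stable under subquotients and extensions. It remains to see that $H^2_G(Z,\Gm)$ is small, and for this it suffices that $H^j(Z,\Gm)$ is small for $j\leq2$. Coherent cohomology of $Z$ is finite, so we may replace $Z$ by $Z_{\rm red}$, which is a union of components of an snc divisor. By Mayer--Vietoris we may then assume that $Z$ is smooth and proper over a finite field. In that case $H^0(Z,\Gm)$ is finite, $\Pic(Z)$ is finitely generated, and $\Br(Z)$ is torsion. Moreover $\Br(Z)[p]$ is a quotient of the finite group $H^1(Z,\Omega^1_{Z,\log})$. So all three groups are small.
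\end{proof}

We now let the variety move. As in \cite{Kis}, we use the fact that a smooth $p$-adic family is locally constant on bounded sets.

\begin{prop}\label{wild}
Let $T\to B$ be a smooth morphism of affine $K$-schemes of finite type, and let $\Xi\subset T(\ov K)$ be bounded. There is an integer $\nu$ with the following property. Let $b\in B(K)$, and let $\alpha\in\Br(T_b)\{p\}$ be such that $p\alpha$ is null. If $\alpha$ is non-zero at a closed point of $T_b$ coming from $\Xi$, then it is non-zero at a closed point of degree at most $\nu$.
\end{prop}
\begin{proof}
Passing to a finite affine cover of $T$, we may assume that $T\subset{\mathbb A}^n_B$ is given by equations $\Phi_1(z,b)=\dots=\Phi_c(z,b)=0$, and that $J=\det(\partial\Phi_i/\partial z_j)_{i,j\leq c}$ is invertible on $T$. The points $b$ that matter lie in a compact set $B_0\subset B(K)$. After rescaling, we have $z\equiv0\bmod\pi^2$ on $\Xi$, and $\Phi_i(z,b)\in\O_K[z]$ for $b\in B_0$. By compactness it is enough to treat the points $b$ close to a given $b_0\in B_0$.

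Let $\cV$ be the closure of $T_{b_0}$ in ${\mathbb A}^n_{\O_K}$. Choose $a\geq0$ such that $\pi^a/J$ is regular on $\cV$ and takes integral values on $\Xi$. Suppose that $\Phi(z,b)\equiv\Phi(z,b_0)\bmod\pi^{2a+2}$. Apply Newton's lemma to the first $c$ variables, in the $\pi$-adic henselisation of $\O(\cV)$. It gives a solution $z'$ of $\Phi(z',b)=0$ with $z'\equiv z\bmod\pi^{a+2}$ and $z'_j=z_j$ for $j>c$. This solution is defined on a neighbourhood $\cV'$ of the special fibre. So it gives a morphism $\varphi_b:\cV'_K\to T_b$, and $\varphi_b^*\alpha\in\cA(\cV)$.

Let $Q\in\Xi\cap T_b(L)$ satisfy $\alpha(Q)\neq0$. Newton's lemma in $\O_L$ gives $Q_0\in\cV(\O_L)$ with $Q_0\equiv Q\bmod\pi^{a+2}$ and the same last $n-c$ coordinates. Then $Q_0$ lies in the set $\Pi$ of Lemma \ref{fin}, and $\varphi_b(Q_0)=Q$ by the uniqueness in Newton's lemma. So $\varphi_b^*\alpha$ induces one of the finitely many non-zero functions of Lemma \ref{fin}. For each of these functions, choose once and for all a point of $\Pi$ where it does not vanish. Then $\alpha$ is non-zero at the image under $\varphi_b$ of one of the chosen points, and their degrees do not depend on $b$ or $\alpha$.
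\end{proof}

\section{Proofs of the main results}

{\it Proof of Theorem \ref{loc}: } Let $\alpha\in\Br(X)\{\ell\}$ be non-null. We must find a closed point of bounded degree where it is non-zero. Replacing $\alpha$ by a multiple, we may assume that $\ell\alpha$ is null. By noetherian induction we may assume that $S$ is integral and affine and that $\cX$ is integral, and we are free to shrink $S$.

Extend $f$ to a morphism $\cX^c\to S^c$ of integral projective $\Z[1/\ell]$-schemes, with $S$ open in $S^c_\Q$ and $\cX^c\times_{S^c}S=\cX$. We apply the refinement of Gabber's theorem due to Illusie and Temkin \cite[Thm.~3.5]{IT}. It gives projective alterations $\cX'\to\cX^c$ and $S'\to S^c$ of degree prime to $\ell$, with regular sources, and a compatible morphism $\cX'\to S'$ which is log smooth for snc divisors on $\cX'$ and $S'$. Cover this morphism by finitely many charts $W\to B$.

Choose a dense open subset $U\subset\cX$ over which $\cX'$ is finite \'etale and disjoint from its snc divisor. Shrink $S$ so that $U$ meets every fibre and $S'$ is finite over $S$. Since $\alpha$ is not null, it is non-zero at a point of $U\cap X$ over some finite extension of $K$. That point lifts to $\cX'$ over a further extension of degree prime to $\ell$, so the pull-back of $\alpha$ is still non-zero at the lift $P\in\cX'(L)$. The image $s'$ of $P$ in $S'$ is defined over an extension of $K$ of bounded degree inside $L$.

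Replace $K$ by this extension, and increase $D$ accordingly. It is now enough to find a point of bounded degree on the fibre $\cX'_{s'}$ at which $\alpha$ is non-zero.

If $p\neq\ell$, then $P$ extends to an $\O_L$-point of $\cX'$. It lies in one of the charts, and Proposition \ref{tame} applies.

Suppose that $p=\ell$. There are finitely many extensions of $\Q_p$ of degree at most $D$, so we may fix $K$. The set $\cX'(\ov K)$ is the union of fixed bounded subsets of the sets $W(\ov K)$. Take a chart whose bounded subset contains $P$. Choose $c_i\in\pi^\Z$ such that $y_i=x_i(P)/c_i$ satisfies $|\pi|<|y_i|\leq1$. Then $(P,y)$ lies in a fixed bounded subset of $\tilde W(\ov K)$. Its image
\[
b=\psi(P,y)=\big(s',\,c,\,(t_j(s')/c^{A_j})_j\big)
\]
is a $K$-rational point of $\tilde B$, and the fibre $\psi^{-1}(b)$ maps to $\cX'_{s'}$ over $K$. By Lemma \ref{smooth} we can apply Proposition \ref{wild} to $\psi_K$ and the pull-back of $\alpha$. This gives the required point. \qed

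\medskip
{\it Proof of Theorem \ref{fam}: } By spreading out and noetherian induction, there is an integer $M$ such that every member $X$ has a zero-cycle $h$ of degree $\delta$ whose support has total degree at most $M$. In what follows, ``bounded'' means bounded in terms of $f$, $\delta$ and $D$.

(i) An element of $X({\bf A}_F)^{\Br(X_F)}$ pushes forward to a family of local zero-cycles of degree $[F:k]$ orthogonal to $\Br(X)$. Conversely, let $\{z_v\}$ be such a family of degree $n$. Write $\alpha\in\Br(X_{k_v})$ as $\alpha'+\alpha''$, where the order of $\alpha'$ divides a power of $\delta$ and the order of $\alpha''$ is prime to $\delta$. Define a homomorphism $\lambda_v:\Br(X_{k_v})\to\Q/\Z$ by
\[
\lambda_v(\alpha)=\langle\alpha',z_v\rangle+n\,\langle\delta^{-1}\alpha'',h\rangle.
\]
On constant classes, $\lambda_v$ is $n$ times the invariant. Since $h$ is a global cycle, we have
\begin{equation}\label{sum}
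\sum_v\lambda_v(\alpha)=0\qquad\text{for all }\alpha\in\Br(X).
\end{equation}
We claim that, once $n$ exceeds a bounded constant, each $\lambda_v$ is given by an effective zero-cycle $z'_v$ of degree $n$.

Let $v$ be finite and let $\ell\mid\delta$. Since $H^1(\ov X,\mu_\ell)=0$, the Hochschild--Serre spectral sequence gives $\dim\Br(X_{k_v})[\ell]\leq\beta$. By Pontryagin duality, the $\ell$-torsion of any quotient of $\Br(X_{k_v})\{\ell\}$ also has dimension at most $\beta$. Apply this to the quotient by the null classes. By Theorem \ref{loc}, we can choose at most $\beta$ closed points of bounded degree such that any element of $\Br(X_{k_v})\{\ell\}$ vanishing at them is null. Lemma \ref{curve} gives a curve $C\subset X_{k_v}$ of bounded genus which contains the support of $h$ and the chosen points for all $\ell\mid\delta$.

If $\alpha$ restricts to zero on $C$, then so do $\alpha'$ and $\alpha''$. In that case $\alpha'$ is null and $\alpha''$ vanishes on the support of $h$, so $\lambda_v(\alpha)=0$. Hence $\lambda_v$ is induced by a homomorphism $\Br(C)\to\Q/\Z$. By Proposition \ref{known}(a), this is an element of the profinite completion of $\Pic(C)$. Its degree in $\widehat\Z$ is the integer $n$, so it lies in $\Pic(C)$. By Riemann--Roch it is effective as soon as $n$ is at least the genus of $C$.

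Let $v$ be real. Then $\lambda_v$ is given by $z_v$ if $\delta$ is even, and by $nh$ if $\delta$ is odd. In both cases the degree of this cycle has the parity of $n$. The pairing with a cycle depends only on the parity of the number of its real points on each connected component of $X(k_v)$. By the Smith inequality there are at most $\beta$ components. So for $n\geq\beta$ we can take for $z'_v$ at most one point on each component, together with complex points. For complex $v$ there is nothing to prove. This establishes the claim.

Assume also that $n\geq n_0$, with $n_0$ as in Lemma \ref{Sn}. Let $\Omega_0$ be a finite set of places, containing the infinite ones, outside which $X(k_v)\neq\emptyset$ and Proposition \ref{known}(c) applies. For $v\in\Omega_0$ write $z'_v=\sum_iP_{v,i}$, with repetitions allowed. By weak approximation on monic polynomials and Krasner's lemma, there is an \'etale $k$-algebra $F$ of degree $n$ with
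\[
F\otimes_kk_v\cong\prod_ik_v(P_{v,i})\qquad(v\in\Omega_0).
\]
At three further places we require the Frobenius to be an $n$-cycle, an $(n-1)$-cycle and a transposition. Then $F$ is a field whose Galois closure has group $S_n$.

The points $P_{v,i}$ give points $x_w\in X(F_w)$ for the places $w$ above $\Omega_0$. For $v\notin\Omega_0$, choose $x_v\in X(k_v)$ and put $x_w=x_v$ for all $w\mid v$. For $\alpha\in\Br(X)$ and every $v$ we then have
\[
\sum_{w\mid v}\inv_w\,\alpha(x_w)=\langle\alpha,z'_v\rangle=\lambda_v(\alpha).
\]
For $v\notin\Omega_0$ this holds because $z'_v$ and $nx_v$ pair equally with $\alpha$, by Proposition \ref{known}(c). By (\ref{sum}), the adelic point $(x_w)$ is orthogonal to the image of $\Br(X)$. By Lemma \ref{Sn} it is orthogonal to $\Br(X_F)$. This proves (i) for all $n\geq N_0$, with $N_0$ bounded.

(ii) The unobstructed integers form a subgroup $d_0\Z$ which contains $\delta$. Choose $n\equiv d_0\bmod\delta$ with $N_0\leq n<N_0+\delta$. By (i) there is a field $F$ of degree $n$ with $X({\bf A}_F)^{\Br(X_F)}\neq\emptyset$. If $N\geq N_0+\delta$, the hypothesis gives $X(F)\neq\emptyset$, and hence a closed point $P$ whose degree divides $n$. Let $\Sigma$ consist of $P$ and the support of $h$. It has total degree at most $N_0+\delta+M$. It supports zero-cycles of degrees $n$ and $\delta$, and so of every degree $d\in d_0\Z$.

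By Lemma \ref{curve}, the curves $C\supset\Sigma$ of genus at most a bounded constant $\gamma$ have dense union in $X$. Let $d\in d_0\Z$ with $d\geq2\gamma+1$. Each such $C$ has a very ample divisor of degree $d$, and hence a morphism to $\P^1_k$ of degree $d$. By Hilbert's irreducibility theorem, $C$ has infinitely many closed points of degree $d$. So the theorem holds with $N=\max(N_0+\delta+M,\,2\gamma+1)$. \qed

\medskip
{\it Proof of Theorem \ref{K3}: } The third power of an ample line bundle on a $K3$ surface is very ample. So the surfaces in the statement are members of a single family, the universal family over the open subscheme of a Hilbert scheme which parametrises $K3$ surfaces. The geometric Picard group of a $K3$ surface is torsion-free. Over any field, the second Chern class of its tangent bundle is represented by a zero-cycle of degree $24$. Now apply Theorem \ref{fam} with $\delta=24$. \qed

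\begin{thebibliography}{CTSk}
\small
\bibitem[Bal]{Bal} F. Balestrieri, Transferring Conjecture (E) to symmetric powers and Weil restrictions, arXiv:2612.43449.
\bibitem[BaN]{BaN} F. Balestrieri and R. Newton, Arithmetic of rational points and zero-cycles on products of Kummer varieties and $K3$ surfaces, IMRN (2021).
\bibitem[BrN]{BrN} M. Bright and R. Newton, Evaluating the wild Brauer group, Invent. Math. 234 (2023); arXiv:2009.03282.
\bibitem[Ces]{Ces} K. \v Cesnavi\v cius, Purity for the Brauer group, Duke Math. J. 168 (2019).
\bibitem[CT]{CT95} J.-L. Colliot-Th\'el\`ene, L'arithm\'etique du groupe de Chow des z\'ero-cycles, J. Th\'eor. Nombres Bordeaux 7 (1995).
\bibitem[CTSa]{CTSa} J.-L. Colliot-Th\'el\`ene and S. Saito, Z\'ero-cycles sur les vari\'et\'es $p$-adiques et groupe de Brauer, IMRN (1996).
\bibitem[CTSk]{CTSk} J.-L. Colliot-Th\'el\`ene and A. N. Skorobogatov, \emph{The Brauer--Grothendieck group}, Springer, 2021.
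\bibitem[CV]{CV} B. Creutz and B. Viray, Degree and the Brauer--Manin obstruction, Algebra Number Theory 12 (2018).
\bibitem[dJ]{dJ} A. J. de Jong, Families of curves and alterations, Ann. Inst. Fourier 47 (1997).
\bibitem[Den]{Den} J. Denef, Proof of a conjecture of Colliot-Th\'el\`ene and a diophantine excision theorem, Algebra Number Theory 13 (2019).
\bibitem[Ier1]{Ier} E. Ieronymou, The Brauer--Manin obstruction for zero-cycles on $K3$ surfaces, IMRN (2021).
\bibitem[Ier2]{Ier2} E. Ieronymou, Applications of the fibration method for zero-cycles to the Brauer--Manin obstruction to the existence of zero-cycles on certain varieties, arXiv:2201.01178.
\bibitem[IT]{IT} L. Illusie and M. Temkin, Gabber's modification theorem (log smooth case), Expos\'e X in Ast\'erisque 363--364 (2014).
\bibitem[Ka1]{KH} K. Kato, A Hasse principle for two dimensional global fields, J. reine angew. Math. 366 (1986).
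\bibitem[Ka2]{Ksw} K. Kato, Swan conductors for characters of degree one in the imperfect residue field case, Contemp. Math. 83 (1989).
\bibitem[Ka3]{Klog} K. Kato, Logarithmic structures of Fontaine--Illusie, in \emph{Algebraic analysis, geometry, and number theory}, Johns Hopkins Univ. Press, 1989.
\bibitem[Kis]{Kis} M. Kisin, Local constancy in $p$-adic families of Galois representations, Math. Z. 230 (1999).
\bibitem[KMM]{KMM} J. Koll\'ar, Y. Miyaoka and S. Mori, Rational connectedness and boundedness of Fano manifolds, J. Differential Geom. 36 (1992).
\bibitem[Lia]{Lia} Y. Liang, Arithmetic of 0-cycles on varieties defined over number fields, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).
\bibitem[LLZ]{LLZ} Y. Liang, X. Liu and H. Zhang, Unramified Brauer groups of symmetric products and the Brauer--Manin obstructions, arXiv:2601.06872.
\bibitem[Lic]{Lic} S. Lichtenbaum, Duality theorems for curves over $p$-adic fields, Invent. Math. 7 (1969).
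\bibitem[LSS]{LSS} D. Loughran, A. N. Skorobogatov and A. Smeets, Pseudo-split fibres and arithmetic surjectivity, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020).
\bibitem[OS]{OS} M. Orr and A. N. Skorobogatov, Finiteness theorems for $K3$ surfaces and abelian varieties of CM type, Compos. Math. 154 (2018).
\bibitem[SS]{SS} S. Saito and K. Sato, Zero-cycles on varieties over $p$-adic fields and Brauer groups, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014); arXiv:0906.2273.
\bibitem[Ser]{Ser} J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem}, Vieweg, 1989.
\bibitem[SZ]{SZ} A. N. Skorobogatov and Yu. G. Zarhin, A finiteness theorem for the Brauer group of abelian varieties and $K3$ surfaces, J. Algebraic Geom. 17 (2008).
\bibitem[VA]{VA} A. V\'arilly-Alvarado, Arithmetic of $K3$ surfaces, in \emph{Geometry over nonclosed fields}, Springer, 2017.
\bibitem[Voi]{Voi} C. Voisin, Unboundedness of zero-cycles on higher dimensional Fano manifolds, arXiv:2511.23080.
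\end{thebibliography}

\end{document}
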